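\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cont}[thm]{Context}
\newtheorem{exam}[thm]{Example}
\newtheorem{conc}[thm]{Conclusion}
\newcommand{\bK}{\mathbf K}
\newcommand{\bbK}{\overline{\mathbf K}_0}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\icl}{\operatorname{icl}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\st}{{}^*\!}

\title{DOP and FCP in Free Amalgamation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Context}

Baldwin and Shelah \cite{BS98} proved that the almost sure theory of the
random graph with edge probability $n^{-\alpha}$, for irrational
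$\alpha\in(0,1)$, has the dimensional order property (DOP) and lacks the
finite cover property (FCP). They treated it as the theory of a generic
structure \cite{BS97,BShi}. Their proof of DOP rests on a type of
dimension $0$, built by hand in the class $\bK_\alpha$ of all graphs of
hereditarily nonnegative predimension. Their proof that FCP fails assumes
full amalgamation. It is written for binary languages, with the remark
that it adapts to others. Laskowski \cite{L} extended DOP to the
corresponding classes $\bK_{\bar\alpha}$ of hypergraphs with linearly
independent weights. His axiomatization and constructions were extended
to other weights in $(0,1]$ in \cite{IKT,G}.

We consider an arbitrary hereditary subclass $\bK_0$ of
$\bK_{\bar\alpha}$ with free amalgamation. The language is any finite
relational language, and the weights are any positive reals. For the
theory $T$ of the generic we prove a dichotomy (Theorem~\ref{dop}).
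\emph{If $\bK_0$ is nowhere dense, then $T$ is monadically stable and
does not have DOP. Otherwise $T$ is unstable or has DOP.} Neither full
amalgamation nor saturation of the generic is assumed. For one symmetric
relation of arity $r$ and weight $\alpha$, it follows that a stable $T$
has DOP exactly when the relation is nonempty and $\alpha<r-1$.

We also find the exact hypothesis for the theorem on FCP
(Theorem~\ref{fcp}). \emph{Each strong extension has only finitely many
minimal obstructions to full amalgamation if and only if closed sets
determine types and $T$ does not have FCP.} Free amalgamation alone is
not enough. One free amalgamation subclass of $\bK_{1/2}$ has a saturated
$\omega$-stable generic with FCP, and another has an unstable generic.

Section~\ref{orth} gives a sufficient condition for DOP which involves no
computation of dimensions. Section~\ref{bridges} converts it into the
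dichotomy. The nowhere dense side of the dichotomy rests on known
results, recalled in Fact~\ref{monadic}. Section~\ref{cover} treats FCP.
The framework is due to Hrushovski \cite{H88,H93}, in the form given in
\cite{BShi}. Our references for stability theory are \cite{Ba,Sh}.

\begin{nota}\label{delta}
Fix a finite relational language $L$ and a real $\alpha_R>0$ for each
$R\in L$. An \emph{edge} of an $L$-structure is a symbol $R$ together
with a tuple satisfying it, and its weight is $\alpha_R$. An edge lies
in, or meets, a set if its set of entries does. (To count a symmetric
irreflexive $r$-ary relation by sets, divide its weight by $r!$.) We
write $XY$ for $X\cup Y$. For subsets $X,W$ of a structure, with $W$
finite, put
\[
\delta(W/X)=|W-X|-(\text{total weight of the edges in $XW$ but not in $X$}).
\]
This may be $-\infty$. Put $\delta(W)=\delta(W/\emptyset)$. We say that
$X\subseteq Y$ is \emph{closed} or \emph{strong} in $Y$, and write
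$X\le Y$, if $\delta(W/X)\ge0$ for all finite $W\subseteq Y$. If
$X'\cap Y=X$, the free amalgam $X'\otimes_XY$ is the structure on $X'Y$
whose edges are those of $X'$ and those of $Y$.
\end{nota}

If $X_0\subseteq X$ and $W\cap X=\emptyset$, then
$\delta(W/X)\le\delta(W/X_0)$. We use the following standard consequences
of the definitions without comment. The relation $\le$ is transitive. If
$X\le Y$ and $Z\subseteq Y$, then $X\cap Z\le Z$. Finite intersections
and unions of chains of closed sets are closed. If $X\le Y$ and
$W\subseteq Y$ is finite, only finitely many edges of $XW$ are not in
$X$. Finally,
\[
X\subseteq Y'\le Y\quad\text{implies}\quad X'Y'\le X'\otimes_XY .
\]

\begin{lemm}\label{countable}
If $X\le Y$, every countable $W\subseteq Y$ lies in a countable $Z$ with
$XZ\le Y$.
\end{lemm}

\begin{proof}
By taking the union of a chain we may assume that $W=W_0$ is finite.
Given $W_n$, let $d_n\ge0$ be the infimum of $\delta(V/X)$ over finite
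$V\supseteq W_n$. Choose a finite $W_{n+1}\supseteq W_n$ with
$\delta(W_{n+1}/X)<d_n+2^{-n}$, and let $Z=\bigcup W_n$. Suppose $V$ is
disjoint from $XZ$ and $\delta(V/XZ)<0$. Then for some $\eta>0$ and all
large $n$ we have $\delta(VW_{n+1}/X)<d_n+2^{-n}-\eta<d_n$, which is
impossible.
\end{proof}

\begin{cont}\label{context}
Let $\bK_{\bar\alpha}$ be the class of finite $L$-structures $A$ with
$\emptyset\le A$. Throughout, $\bK_0\subseteq\bK_{\bar\alpha}$ is closed
under isomorphism and substructure and has a nonempty member. We assume
\emph{free amalgamation}: if $B,C\in\bK_0$, $A\le B$ and $A\le C$, then
$C\otimes_AB\in\bK_0$. \emph{Full amalgamation} is the same statement
with $A\le C$ weakened to $A\subseteq C$. It holds in
$\bK_{\bar\alpha}$, but we do not assume it for $\bK_0$.

Let $\bbK$ be the class of structures whose finite substructures lie in
$\bK_0$. It inherits free amalgamation. A structure has \emph{finite
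closures} if each finite subset $A$ lies in a finite closed set, and the
least such set is $\icl(A)$. A countable $M\in\bbK$ with finite closures
is \emph{generic} if, whenever $A\le M$ and $A\le B\in\bK_0$, there is a
closed copy of $B$ over $A$ in $M$. We write $M$ for the generic and $T$
for its theory.
\end{cont}

\begin{fact}\label{generic}
The generic exists and is unique up to isomorphism. Isomorphisms between
its finite closed subsets extend to automorphisms. A closed subset of $M$
which is itself generic is an elementary submodel. A finite subset of $M$
definable over a closed set $U$ is contained in $U$.
\end{fact}

The first three assertions are the usual amalgamation and back-and-forth
arguments. For the last, let $A\le U$ be finite and contain the
parameters. If $c\notin A$, free amalgams of copies of $\icl(Ac)$ over
$A$ show that $c$ has infinitely many conjugates over $A$.

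\begin{nota}\label{star}
We have no description of the types of $T$ in general, so we transfer
properties of $M$ itself. Fix an $\aleph_2$-saturated elementary
extension of a sufficiently large $(V_\theta,\in)$. We use the words
\emph{internal} and \emph{hyperfinite} as in nonstandard analysis. Then
$N=\st M$ is an $\aleph_2$-saturated model of $T$. An internal subset of
$N$ is \emph{$*$-closed} if it satisfies the transferred definition of
closed; such a set is closed. Every subset of $N$ of size at most
$\aleph_1$ lies in a hyperfinite $*$-closed set. Formulas and types are
always those of $L$.
\end{nota}

\section{Large Types and Orthogonality}\label{orth}

We show that a stable $T$ has DOP as soon as the union of two freely
placed copies of $M$ fails to be an elementary submodel.

\begin{defn}
$Y$ is \emph{finitary over} $X$ if $X\le Y$ and each finite subset of $Y$
lies in a closed set $XZ$ with $Z$ finite. A finite $F\le Y$ is
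\emph{adapted to} $X$ if $XF=X\otimes_{X\cap F}F\le Y$.
\end{defn}

\begin{lemm}\label{finitary}
\begin{enumerate}
\item Being finitary over is transitive. If $Y$ is finitary over $X$,
then $X'\otimes_XY$ is finitary over $X'$.
\item If $Y$ has finite closures and is finitary over $X$, each finite
subset of $Y$ lies in a set adapted to $X$.
\item Every countable $X\in\bbK$ with finite closures has a generic
extension $X^+$ which is finitary over $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) Let $U$ be finitary over $Y$, and $Y$ over $X$. Given a finite
$W\subseteq U$, take a finite $Z\subseteq U-Y$ with $W\subseteq YZ\le U$.
Take a finite $Z'$ such that $XZ'\le Y$ and $XZ'$ contains $W\cap Y$ and
all points of $Y$ on edges of $YZ$ meeting $Z$. Then
$W\subseteq XZ'Z\le YZ$. The second assertion is immediate.

2) Given $W$, take a finite $Z\subseteq Y-X$ with $W\subseteq XZ\le Y$.
Use the closure of the union of $WZ$ and the edges of $XZ$ meeting $Z$.

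3) Let $X_0=X$ and $X_{n+1}=X_n\otimes_{A_n}B_n$, where $A_n\le X_n$ and
$A_n\le B_n\in\bK_0$. Arrange that every such pair is eventually treated.
Both $X_n$ and $B_n$ are closed in $X^+=\bigcup X_n$. So $X^+$ is
finitary over $X$, has finite closures by 1), and is generic.
\end{proof}

\begin{lemm}\label{swap}
Let $M'\le M$ be generic and let $F$ be adapted to $M'$. There is an
automorphism $\sigma$ of $M$ fixing $F\cap M'$ pointwise such that
$\sigma F\subseteq M'$, $\sigma^2$ is the identity on $F$, and
$F\cup\sigma F\le M$.
\end{lemm}

\begin{proof}
Let $F'\le M'$ be a copy of $F$ over $F\cap M'$. Then
$FF'=F\otimes_{F\cap M'}F'\le FM'\le M$. The automorphism of $FF'$ which
exchanges $F$ and $F'$ extends to $M$.
\end{proof}

\begin{defn}
A \emph{free triple} consists of generic structures
$M_0,M_1,M_2\subseteq M$ such that $M_1M_2=M_1\otimes_{M_0}M_2$, both
$M_1$ and $M_2$ are finitary over $M_0$, and $M$ is finitary over
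$M_1M_2$.
\end{defn}

By Lemma~\ref{finitary}, $M$ is then finitary over each $M_i$. In
particular $M_i\prec M$.

\begin{lemm}\label{triple}
Let $M_0,M_1,M_2$ be a free triple.
\begin{enumerate}
\item If $A\subseteq M_1$ is adapted to $M_0$, $C=A\cap M_0$ and
$C\subseteq B\le M_2$, then $AB=A\otimes_CB\le M$.
\item $\tp(M_1/M_2)$ is finitely satisfiable in $M_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) We have $AM_2=A\otimes_CM_2$, so $AB\le AM_2\le M_1M_2\le M$.

2) It suffices to consider $\tp(A/B)$ with $A,B$ as in 1) and $B$ adapted
to $M_0$. Put $B_0=B\cap M_0$, and let $A'B_0\le M_0$ be a copy of
$A\otimes_CB_0$ over $B_0$. Then $A'B=A'\otimes_CB\le M_0B\le M$. By 1)
and Fact~\ref{generic}, $A'$ realizes $\tp(A/B)$.
\end{proof}

For the rest of this section $T$ is stable. Let $\kappa$ be $\aleph_0$ if
$T$ is superstable and $\aleph_1$ otherwise. An \emph{a-model} is a model
realizing all strong types over its subsets of size less than $\kappa$.
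Recall \cite[X.2]{Sh} that $T$ has DOP if there are a-models
$N_0\prec N_1,N_2$ with $N_1\ind{N_0}N_2$, an a-prime model $N_3$ over
$N_1N_2$, and a nonalgebraic type over $N_3$ orthogonal to both $N_1$ and
$N_2$. For stationary $p$ we write $p|Y$ for the parallel type over $Y$.
The next fact collects the standard results we need; see
\cite[III--V, X.1]{Sh} or \cite{Ba}.

\begin{fact}\label{stab}
\begin{enumerate}
\item There is no forking chain of length $\kappa$. A type over an
a-model is the nonforking extension of a stationary type over a subset of
size less than $\kappa$.
\item If $I$ is a Morley sequence in a stationary $p\in S(B)$,
$B\subseteq Y$ and $|Y|<\kappa$, then fewer than $\kappa$ members of $I$
fail to realize $p|Y$.
\item If stationary $p,q\in S(Y)$ are nonorthogonal, then some finite
Morley sequences in $p$ and in $q$ are dependent over $Y$.
\item Let $p\in S(E)$ be stationary and nonorthogonal to $Y$. Let
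$E_1\subseteq E\cap Y$ be a model with $E\ind{E_1}Y$. If $\sigma$ is an
elementary map fixing $E_1$ pointwise and $\sigma E\ind{E_1}E$, then
$p\not\perp\sigma p$.
\item If $N_1$ is an a-model, $N_3$ is a-prime over $N_1N_2$ and
$c\ind{N_1}N_2$, then $c\ind{N_1}N_3$.
\end{enumerate}
\end{fact}

\begin{defn}
A formula in one variable over $N$ is \emph{small} if it defines a
hyperfinite set. A complete $1$-type over a subset of $N$ is \emph{large}
if it contains no small formula.
\end{defn}

Small formulas form an ideal. So a large type, or a formula which is not
small, extends to a large type over any larger subset of $N$. The next
lemma is the familiar choice of a type minimal with respect to an ideal.
Our ideal, however, need only be invariant under internal automorphisms.

\begin{lemm}\label{minimal}
Let $N_3\prec N$ be an a-model and let $\pi(z)$ be a formula over $N_3$
which is not small. There are a large $p\in S(N_3)$ and a set
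$B\subseteq N_3$ with $|B|<\kappa$ such that $p$ does not fork over $B$,
$p|B$ is stationary and contains $\pi$, and the following holds.
\begin{quote}
$(\dagger)$ Let $U$ be $*$-closed and $B\subseteq X\subseteq N_3\cap U$.
If $c\in N$ realizes $p|B$ but not $p|X$, then $c\in U$.
\end{quote}
\end{lemm}

\begin{proof}
Start with a large type containing $\pi$ over the parameters of $\pi$.
As long as the current type has a large forking extension over $N_3$,
restrict that extension to the current domain together with finitely many
parameters witnessing the forking. Take unions at limits. The process
stops in fewer than $\kappa$ steps, at a large type $p_0\in S(B_0)$ with
no large forking extension over $N_3$.

Let $p\in S(N_3)$ be a large extension of $p_0$. Enlarge $B_0$ to a set
$B\subseteq N_3$ of size less than $\kappa$ with $p|B$ stationary. Then
$p$ is the only large extension of $p|B$ to $N_3$. So in the situation of
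$(\dagger)$, $\tp(c/X)$ contains a small formula. By transfer of the last
assertion of Fact~\ref{generic}, all solutions of that formula lie in
$U$.
\end{proof}

\begin{lemm}\label{main}
Let $N_3,p,B$ be as in Lemma~\ref{minimal}. Suppose that $M$ is finitary
over a generic $M'$, and that $N'=\st M'$ is contained in $N_3$. If $p$
is nonorthogonal to $N'$, then $p|B$ is realized in $N'$.
\end{lemm}

\begin{proof}
Let $I\subseteq N_3$ be a Morley sequence in $p|B$ of length $\kappa$.
Choose $E_1\prec N'$ of size at most $\aleph_1$ with $BI\ind{E_1}N'$, and
put $E=BIE_1$. Transfer of Lemmas~\ref{finitary}(2) and~\ref{swap} gives
a hyperfinite $F\supseteq E$ and an internal automorphism $\sigma$ of $N$
with these properties:
\begin{itemize}
\item $\sigma$ fixes $E_1$ pointwise, $\sigma F\subseteq N'$, and
$\sigma^2$ is the identity on $F$;
\item $N'\cup F$ and $G=F\cup\sigma F$ are $*$-closed.
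\end{itemize}
Note that $\sigma$ maps each of $G$ and $E\cup\sigma E$ onto itself, and
that $E\cup\sigma E\subseteq N_3\cap G$. Put $q=\sigma(p|B)$. Since
$\sigma E\subseteq N'$, Fact~\ref{stab}(4) gives $p\not\perp q$.

We first find a witness to this inside $E\cup\sigma E$. Let
$X_0=B\cup\sigma B$. Take Morley sequences $\bar cc'$ in $p|X_0$ and
$\bar ee'$ in $q|X_0$ which are dependent over $X_0$ and have least total
length. By minimality, $\bar c\ind{X_0}\bar e$, and $c',e'$ are
dependent realizations of $p|X$ and $q|X$ over $X=X_0\bar c\bar e$. By
Fact~\ref{stab}(2) we can realize $\tp(\bar c\bar e/X_0)$, one point at a
time, with $\bar c$ in $I$ and $\bar e$ in $\sigma I$. So we may assume
\[
B\cup\sigma B\subseteq X\subseteq E\cup\sigma E,\qquad |X|<\kappa,
\]
and every realization of $q|X$ forks over $X$ with some realization of
$p|X$.

The type $q|\sigma E=\sigma(p|E)$ is large because $\sigma$ is internal.
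Its parameters lie in $N'$. By transfer of $M'\prec M$, none of its
formulas has a hyperfinite set of solutions in $N'$. By saturation it is
therefore realized by some $e\in N'-G$. From $E\ind{E_1}N'$ we get
$e\ind{\sigma E}E$, so $e$ realizes $q|X$. As $N_3$ is an a-model, some
$c\in N_3$ realizes $p|X$ and forks with $e$ over $X$. Applying
$(\dagger)$ to $Xe$ gives $c\in N'\cup F$.

Suppose that $c\in F$. Then $\sigma c\in N'\cap G$, so
$B\subseteq\sigma X\subseteq\sigma(Xc)\subseteq N_3\cap G$. The point
$\sigma e$ realizes $\sigma q=p|B$, and it forks with $\sigma c$ over
$\sigma X$. Applying $(\dagger)$ to $\sigma(Xc)$ gives $\sigma e\in G$.
Then $e\in G$, contrary to the choice of $e$. Hence $c\in N'$.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $T$ is stable and that there is a free triple for which
$M_1M_2$ is not an elementary submodel of $M$. Then $T$ has DOP.
\end{thm}

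\begin{proof}
By the Tarski--Vaught test, some formula $\pi(z)$ over $M_1M_2$ has a
solution in $M$ but none in $M_1M_2$. Since $M_1M_2$ is closed, $\pi$ has
infinitely many solutions. Put $N_i=\st M_i$. By transfer, $\pi$ is not
small and has no solution in $N_1N_2$.

The $N_i$ are $\aleph_2$-saturated, so they are a-models.
Lemma~\ref{triple}(2) transfers one formula at a time, giving
$N_1\ind{N_0}N_2$. Let $N_3\prec N$ be a-prime over $N_1N_2$, and take
$p,B$ from Lemma~\ref{minimal}. The type $p$ is large, hence
nonalgebraic. Since $\pi\in p|B$, Lemma~\ref{main} shows that $p$ is
orthogonal to $N_1$ and to $N_2$.
\end{proof}

\section{Constructing Bridges}\label{bridges}

We now identify the classes to which Theorem~\ref{criterion} applies.
The \emph{Gaifman graph} of a structure joins two distinct points when
they lie on a common edge. Paths are always taken in this graph.

\begin{defn}
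$\bK_0$ is \emph{nowhere dense} if for every $k\ge1$ there is an $n$ with
the following property. No Gaifman graph of a member of $\bK_0$ contains,
as a subgraph, the complete graph on $n$ vertices with each edge replaced
by a path of length $k$. A theory is \emph{monadically stable} if all
expansions of its models by unary predicates are stable.
\end{defn}

\begin{defn}
A \emph{bridge} of length $k$ consists of $D\in\bK_0$, sets $A,B\le D$
with intersection $C$ such that $AB=A\otimes_CB\le D$, and a path of
length $k$ in $D$ from $A-C$ to $B-C$ which has no vertex in $C$.
\end{defn}

\begin{thm}\label{dop}
For every class $\bK_0$ as in Context~\ref{context} the following are
equivalent.
\begin{enumerate}
\item $T$ is stable and does not have DOP.
\item $\bK_0$ has no bridge.
\item $\bK_0$ is nowhere dense.
\item $T$ is monadically stable.
\end{enumerate}
\end{thm}

The proof requires two constructions.

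\begin{lemm}\label{nonelem}
If $\bK_0$ has a bridge, there is a free triple for which $M_1M_2$ is not
an elementary submodel of $M$.
\end{lemm}

\begin{proof}
Choose a bridge of least length $k$, with endpoints $a\in A-C$ and
$b\in B-C$. Using Lemma~\ref{finitary}, put
\[
M_0=C^+,\quad M_1=(M_0\otimes_CA)^+,\quad M_2=(M_0\otimes_CB)^+,
\]
and identify $M$ with $(M_1\otimes_{M_0}M_2)^+$. This is a free triple,
and $A$ is adapted to $M_0$. By Lemma~\ref{triple}, $AB\le M$, so $D$
embeds in $M$ over $AB$. Thus $M$ has a path of length $k$ from $a$ to
$b$ which avoids the finite set $C$.

If $M_1M_2\prec M$, the structure $M_1\otimes_{M_0}M_2$ also has such a
path. Some interior vertex $m$ of it must lie in $M_0-C$. Let
$B'=\icl(Cm)\subseteq M_0$. By Lemma~\ref{triple},
$AB'=A\otimes_CB'\le M$. Take a finite substructure of $M$ containing
$AB'$ and the edges which witness the path from $a$ to $m$. It gives a
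bridge of length less than $k$, a contradiction.
\end{proof}

The second construction begins with a standard Ramsey argument; compare
\cite{BDEP}.

\begin{lemm}\label{dense}
If $\bK_0$ is not nowhere dense, it has a bridge.
\end{lemm}

\begin{proof}
For some $k$, the Gaifman graphs contain arbitrarily large complete
bipartite graphs with each edge replaced by a path of length $k$. The
product Ramsey theorem and compactness give $Y\in\bbK$, the union of
finite tuples $\bar c_{ij}$ for $i,j\in\mathbb Q$, as follows.
\begin{itemize}
\item The tuple $\bar c_{ij}$ lists the vertices of a path of length $k$
from $a_i$ to $b_j$ and the entries of $k$ edges witnessing it.
\item The $a_i$ are distinct, the $b_j$ are distinct, and the interiors
of the paths are pairwise disjoint.
\item For increasing bijections $g,h$ of $\mathbb Q$, the map
$\bar c_{ij}\mapsto\bar c_{g(i)h(j)}$ is an automorphism of $Y$.
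\end{itemize}
Let $D$ be the set of entries of $\bar c_{00}$. For $x\in D$ let $x_{ij}$
be the corresponding entry of $\bar c_{ij}$, and use the same notation
for subsets of $D$. Put
\[
A=\{x\in D:x_{0j}=x\text{ for all }j\},\qquad
B=\{x\in D:x_{i0}=x\text{ for all }i\}.
\]
Then $a_0\in A-B$, $b_0\in B-A$, and the interior of the path between
them misses $AB$.

Suppose $x_{ij}=y_{i'j'}$ with $j\ne j'$. Moving $j$ while fixing
$i,i',j'$ gives $x_{ij}=x_{ij''}$ for some $j''\ne j$. By the third
property $x_{ij}$ does not depend on $j$, so $x\in A$. In the same way,
$x_{ij}=y_{i'j'}$ with $i\ne i'$ implies $x\in B$.

For $W\subseteq D-A$, the sets $W_{0j}$ are therefore disjoint from one
another and from $A$. Taking $n$ of them gives
$0\le\delta(A)+n\delta(W/A)$ for all $n$. Hence $A\le D$, and likewise
$B\le D$.

Let $Y_n$ be the union of the sets $(AB)_{ij}$ for integers
$0\le i,j<n$. It has at most $n|D|$ points. An edge of $AB$ meeting both
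$A-B$ and $B-A$ would have $n^2$ distinct translates in $Y_n$, making
$\delta(Y_n)$ negative for large $n$. So $AB=A\otimes_{A\cap B}B$.
Finally, for $W\subseteq D-AB$ the sets $W_{ij}$ are disjoint from one
another and from $Y_n$. This gives $0\le n|D|+n^2\delta(W/AB)$ for all
$n$, so $AB\le D$.
\end{proof}

\begin{fact}\label{monadic}
\begin{enumerate}
\item A structure in a finite relational language whose Gaifman graph is
nowhere dense has a monadically stable theory. See \cite{PZ,AA} for
graphs and \cite[Theorem 1.1]{BDEP} in general.
\item In a monadically stable theory, if $N_0$ is a model,
$A\ind{N_0}B$ and $c$ is a point, then $Ac\ind{N_0}B$ or $A\ind{N_0}Bc$.
See \cite[Theorem 4.2.6]{BS85} and \cite[Theorem 1.1]{BL}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{dop}]
Lemma~\ref{nonelem} and Theorem~\ref{criterion} show that 1) implies 2).
Lemma~\ref{dense} shows that 2) implies 3). Each finite subgraph of the
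Gaifman graph of $M$ is witnessed in a member of $\bK_0$, so 3) implies
4) by Fact~\ref{monadic}(1).

Assume 4), and let $N_0,\dots,N_3$ be as in the definition of DOP. By
Facts~\ref{monadic}(2) and~\ref{stab}(5), every point $c$ satisfies
$c\ind{N_1}N_3$ or $c\ind{N_2}N_3$. A nonalgebraic type over $N_3$ has a
nonalgebraic coordinate, so it is nonorthogonal to $N_1$ or to $N_2$.
This gives 1).
\end{proof}

For hypergraphs the criterion can be read from the weights.

\begin{cor}\label{weights}
Suppose each $R\in L$ is symmetric and irreflexive in all members of
$\bK_0$, has arity $r_R\ge2$, and is counted by sets with weight
$\alpha_R$.
\begin{enumerate}
\item If $\alpha_R\ge r_R-1$ for all $R$, then $T$ is monadically stable
and does not have DOP.
\item If $\alpha_R<r_R-1$ for some $R$, and $\bK_0$ contains the
structure consisting of a single $R$-edge, then $T$ is unstable or has
DOP.
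\end{enumerate}
\end{cor}

\begin{proof}
1) Suppose there is a bridge, and take one of least length. The interior
of its path misses $AB$. Edges witnessing its steps are distinct, and
none lies in $AB$. Adjoin these edges to $AB$ in order. An $R$-edge
brings at most $r_R-1$ new points, and the last brings at most $r_R-2$.
So their union $W$ has $\delta(W/AB)\le-1$, contradicting $AB\le D$.

2) Each point of an $R$-edge is closed in that edge. Repeated free
amalgamation gives a chain $D\in\bK_0$ of $n\ge2$ edges, in which
consecutive edges share one point and other pairs are disjoint. Let $a$
lie only on the first edge and $b$ only on the last. Every connected
nonempty substructure of $D$ has $\delta\ge1$. In a proper substructure
containing $a$ and $b$, these points lie in different components. Also
$\delta(D)=1+n(r_R-1-\alpha_R)\ge2$ for large $n$. Then $\{a\}$, $\{b\}$
and $\{a,b\}$ are closed, and we have a bridge with $C=\emptyset$.
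\end{proof}

The class of all such hypergraphs in $\bK_{\bar\alpha}$ has full
amalgamation, so its theory is stable by Theorem~\ref{fcp} below. That
theory therefore has DOP if and only if $\alpha_R<r_R-1$ for some $R$.

\section{The Finite Cover Property}\label{cover}

Recall that $T$ does not have FCP if for each $\phi(\bar x;\bar y)$ there
is a $k$ such that every finite $k$-consistent set of instances of $\phi$
is consistent. Such a theory is stable \cite[II.4]{Sh}.

\begin{defn}
Let $A\le B\in\bK_0$. An \emph{obstruction} for $(A,B)$ is a structure
$C\in\bK_0$ containing $A$ such that $C\otimes_AB\notin\bK_0$. The class
$\bK_0$ is \emph{locally full} if for each $(A,B)$ there is an $m$ such
that every obstruction contains an obstruction with at most $m$ points.
\end{defn}

Equivalently, each pair has finitely many minimal obstructions up to
isomorphism. Full amalgamation says that there are no obstructions at
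all.

\begin{defn}
\emph{Closed sets determine types} if every isomorphism between closed
subsets of models of $T$ is elementary.
\end{defn}

This holds whenever $M$ is saturated, by Fact~\ref{generic}. We shall use
that an elementary submodel $M'$ of a model of $T$ is closed. Indeed, if
$W$ misses $M'$ and $\delta(W/A)<0$ for a finite $A\subseteq M'$, then
$M'$ contains arbitrarily many disjoint copies of $W$ over $A$. This
contradicts $M'\in\bbK$.

The next lemma plays the part of semigenericity in \cite{BS97,BS98}.

\begin{lemm}\label{embed}
Let $F\subseteq N$ be hyperfinite and $*$-closed. Let $X\le F$ and
$X\le Y\in\bbK$, with $Y$ countable. If $\bK_0$ is locally full, or if
$F=\emptyset$, then $F\otimes_XY$ embeds in $N$ over $F$ with closed
image.
\end{lemm}

\begin{proof}
Write $Y-X$ as an increasing union of finite sets $Z_n$. Let $A_n$ be the
finite set of points of $X$ on edges of $XZ_n$ meeting $Z_n$, and put
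$B_n=A_nZ_n$. Then $A_n\le B_n$. Since $F\otimes_XY\in\bbK$, no finite
subset of $F$ is an obstruction for $(A_n,B_n)$. Transfer of local
fullness gives $F\otimes_{A_n}B_n\in\st\bK_0$; for $F=\emptyset$ this is
trivial. Transfer of genericity now gives an embedding $f_n$ of
$F\otimes_{A_n}B_n$ into $N$ over $F$ with $*$-closed image.

Let $d_n$ be the infimum of $\delta(Z/X)$ over finite $Z$ with
$Z_n\subseteq Z\subseteq Y-X$. Consider these conditions on a map
$f:Y-X\to N$, for $n,k<\omega$.
\begin{enumerate}
\item The identity on $F$ together with $f|Z_n$ embeds
$F\otimes_{A_n}B_n$.
\item If $f(Z_n)\subseteq W\subseteq N$ and $|W|\le k$, then
$\delta(W/F)\ge d_n$.
\end{enumerate}
Each is an internal condition on finitely many values of $f$. The map
$f_l$ satisfies those with $n\le l$, since its closed image gives
\[
\delta(W/F)\ge\delta(W\cap f_l(Z_l)/F)\ge d_n .
\]
By saturation some $f$ satisfies them all.

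If the resulting image is not closed, there are $n$ and a finite $W$
disjoint from it with $\delta(W/Ff(Z_n))=-\eta<0$. Choose a finite
$Z\supseteq Z_n$ with $\delta(Z/X)<d_n+\eta$. Then
$\delta(Wf(Z)/F)<d_n$, contrary to 2).
\end{proof}

\begin{thm}\label{fcp}
For every class $\bK_0$ as in Context~\ref{context} the following are
equivalent.
\begin{enumerate}
\item $\bK_0$ is locally full.
\item Closed sets determine types and $T$ does not have FCP.
\end{enumerate}
In particular, if the generic is saturated, then $T$ has FCP if and only
if some pair has infinitely many nonisomorphic minimal obstructions.
\end{thm}

\begin{proof}
Assume 1). Let $X\le N$ and $X\le Y\in\bbK$, with $Y$ countable. Apply
Lemma~\ref{embed} with any hyperfinite $*$-closed $F\supseteq X$. Since
$Y\le F\otimes_XY$, we obtain a closed copy of $Y$ over $X$ in $N$.
With Lemma~\ref{countable}, this shows that the isomorphisms between
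countable closed subsets of $N$ form a back-and-forth system. So they are
elementary. A countable closed subset of any model of $T$ lies in a
countable elementary submodel, which embeds elementarily, and so with
closed image, in $N$. By Lemma~\ref{countable} again, closed sets
determine types.

Suppose $\phi$ witnesses FCP. By transfer there is a hyperfinite set
$\Phi$ of instances of $\phi$ which is finitely satisfiable but has no
solution in $N$. Let $F$ be a hyperfinite $*$-closed set containing its
parameters. Let $\bar c$ realize $\Phi$ in some $N^\sharp\succ N$. Choose
a countable $Z\supseteq\bar c$ with $FZ\le N^\sharp$. Only countably many
edges of $FZ$ are not in $F$. Hence $FZ=F\otimes_XXZ$ for some countable
$X\le F$. Lemma~\ref{embed} embeds $FZ$ in $N$ over $F$ with closed
image. This embedding is elementary, so it takes $\bar c$ to a solution
of $\Phi$ in $N$. This contradiction proves 2).

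Now assume 2), and suppose that $(A,B)$ has arbitrarily large minimal
obstructions. Each has a closed copy in $M$. By transfer there is a
hyperfinite $*$-closed $C\subseteq N$ containing a copy of $A$, which we
identify with $A$, such that $C\otimes_AB\notin\st\bK_0$ but no finite
subset of $C$ is an obstruction. Take a countable $X$ with
$A\subseteq X\le C$. Then $X\le X\otimes_AB\in\bbK$. Let $Y\in\bbK$ be
the free amalgam over $X$ of $\aleph_0$ copies of $X\otimes_AB$.
Lemma~\ref{embed}, over the empty set, gives a closed copy $Y'$ of $Y$ in
$N$. Write $A'$ for the image of $A$, and $B_i$ for the images of the
copies of $B$. Both $X$ and its image are closed, so $\tp(A)=\tp(A')$.

Let $\bar y$ have length $r$, the largest arity in $L$. Let
$\phi(\bar x;\bar u,\bar y)$ say that
\begin{itemize}
\item $\bar u\bar x$ is a copy of $B$, with $\bar u$ in the place of $A$;
\item $\bar x$ and $\bar y$ are disjoint;
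\item every edge in $\bar u\bar x\bar y$ which meets $\bar x$ lies in
$\bar u\bar x$.
\end{itemize}
Let $W\subseteq N$ be finite. Only finitely many edges of $Y'W$ are not
in $Y'$, so some $B_i-A'$ misses both these edges and $W$. It satisfies
$\phi(\bar x;A',\bar w)$ for all $\bar w\in W^r$. Thus for every $k$ the
formula
\[
\forall\bar y_1\dots\bar y_k\,\exists\bar x
\bigwedge_{j\le k}\phi(\bar x;\bar u,\bar y_j)
\]
holds of $A'$, and hence of $A$. By transfer of the failure of FCP, the
hyperfinite set $\{\phi(\bar x;A,\bar w):\bar w\in C^r\}$ has a solution
$\bar b$ in $N$. Then $C\bar b$ is an internal copy of $C\otimes_AB$ in
$N$, so it belongs to $\st\bK_0$. This contradicts the choice of $C$.
\end{proof}

\begin{cor}
If $\bK_0$ is locally full, then $T$ is stable, $T$ does not have FCP,
and $T$ has DOP if and only if $\bK_0$ is not nowhere dense.
\end{cor}

We finish with two classes of graphs. In both,
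$\delta(A)=|A|-\frac12e(A)$, where $e(A)$ counts unordered edges. They
show in particular that free amalgamation, in the sense of
Context~\ref{context}, does not imply full amalgamation. For earlier
unsaturated generics with rational weight see \cite{IK}.

\begin{thm}\label{fan}
There is a class $\bK_0\subseteq\bK_{1/2}$ as in Context~\ref{context}
whose generic is saturated and $\omega$-stable and has both FCP and DOP.
\end{thm}

\begin{proof}
For $n\ge3$, an \emph{$n$-fan on $\{s,t\}$} consists of distinct vertices
$s,t,x_1,\dots,x_n$, $y_1,\dots,y_n$ such that $s,y_1,\dots,y_n,t$ is a
path and each $x_i$ is adjacent to $s$, $t$ and $y_i$. Further edges are
allowed. Let $G_n$ be the $n$-fan with no further edges. Then
$\delta(G_n/st)=-\frac12$.

If $\{s,t\}\subseteq V\subsetneq G_n$, then $\delta(V/st)\ge0$. To see
this, choose $i$ such that $V$ omits $x_i$ or $y_i$. List the vertices of
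$V$ in the order
\[
s,\ t,\ x_1,\dots,x_n,\ y_1,\dots,y_{i-1},\ y_n,\dots,y_{i+1},\ y_i .
\]
Each has at most two earlier neighbours. It follows that
$\delta(G/V)<0$ for every fan $G$ on $\{s,t\}$ and every $V$ with
$\{s,t\}\subseteq V\subsetneq G$. In particular, a closed set containing
$s$ and $t$ contains every fan on $\{s,t\}$.

Let $\bK_0$ consist of the graphs in $\bK_{1/2}$ in which every fan on a
pair contains all common neighbours of that pair. This class is closed
under substructure. Consider a fan on $\{s,t\}$ in $B\otimes_AC$, where
$B,C\in\bK_0$ and $A\le B,C$. We cannot have $s\in B-A$ and $t\in C-A$,
since $s$ would have three neighbours in $A$. So we may assume
$s,t\in B$, and the fan lies in $B$. If $s$ and $t$ have a common
neighbour outside $B$, then $s,t\in A$ and the fan lies in $C$ as well.
Thus each common neighbour lies with the fan in $B$ or in $C$, and so
belongs to the fan. This proves free amalgamation.

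Orient $G_n$ by $x_i\to s,t$, $y_i\to x_i,y_{i-1}$ (with $y_0=s$) and
$t\to y_n$. All outdegrees are at most $2$, so $G_n\in\bK_{1/2}$. The
only pair in $G_n$ with three common neighbours is $\{s,t\}$. A fan on it
has negative predimension over $\{s,t\}$ and so is all of $G_n$. Hence
$G_n\in\bK_0$. Therefore $M$ has a pair with exactly $n$ common
neighbours for each $n\ge3$. The formula ``$x$ is adjacent to $s$ and
$t$, and $x\ne z$'' then witnesses FCP.

All models of $T$ have finite closures, as $2\delta$ takes values in
$\mathbb N$. We claim that if $A\le N$ and $A\le B\in\bK_0$, there is a
closed copy of $B$ over $A$ in $N$. We use induction on $|B-A|$.

\emph{Case 1: some $x\in B-A$ has two neighbours $s,t\in A$.} Then
$\delta(x/A)=0$ and $Ax\le B$. There is no fan on $\{s,t\}$ in $N$, for
it would lie in $A$, contradicting $B\in\bK_0$. In $M$, a pair with no
fan has infinitely many common neighbours. Indeed, adjoining a new common
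neighbour of degree $2$ to a finite closed set creates no fan, so it
gives a strong extension in $\bK_0$. Thus $T$ says, for each $k$, that a
pair with fewer than $k$ common neighbours carries an $n$-fan for some
$n<k$. So $s,t$ have a common neighbour $x'\in N-A$. Now $Ax'$ is a
closed copy of $Ax$, and the induction hypothesis applies.

\emph{Case 2: there is no such $x$.} Write $A\le_mC$ if
$\delta(W/A)\ge0$ for all $W\subseteq C$ with $|W|\le m$. Let $m\ge|B|$.
Take any copy of $A$ with $A\le_mM$, and put $C=\icl(A)$ and
$D=C\otimes_AB$. Then $C\le D$, $B\le_mD$ and $D\in\bK_{1/2}$. Consider
an $n$-fan on $\{s,t\}$ in $D$. If $s,t\in C$, then the fan and all
common neighbours lie in $C$. If $s\in B-A$, all common neighbours lie in
$B$, so $n\le m$. Then $B\le_mD$ forces first $t$, and then the whole
fan, into $B$. Hence $D\in\bK_0$. A closed copy of $D$ over $C$ contains
a copy of $B$ with $B\le_mM$. So $T$ says that each $\le_m$-copy of $A$
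extends to a $\le_m$-copy of $B$. Saturation of $N$ gives the claim.

By the claim, $M$ and $N$ are back-and-forth equivalent. Hence $M$ is
saturated, and closed sets determine types. If $M'$ is a countable model
and $c$ is a point, choose a finite $Z\ni c$ minimizing $\delta(Z/M')$.
Then $M'Z$ is closed and has only finitely many edges not in $M'$. So
there are only countably many types over $M'$, and $T$ is
$\omega$-stable. It has DOP by Corollary~\ref{weights}.
\end{proof}

\begin{exam}\label{unstable}
The unstable alternative in our dichotomy does occur. Call a minimal
nonempty set with $\delta=0$, in a graph of $\bK_{1/2}$, a \emph{block}.
A closed set which meets a block contains it. Let $\bK_0$ consist of the
graphs in $\bK_{1/2}$ in which no vertex outside a block has two
neighbours in that block. Suppose $B,C\in\bK_0$ and $A\le B,C$. A block
$H$ of $B\otimes_AC$ lies in one factor, say $B$. If a vertex outside $B$
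has a neighbour in $H$, then $H$ meets $A$ and so lies in $C$. Hence
$\bK_0$ has free amalgamation.

Given $n$, take vertices $a_i,b_i$ for $i\le n$, vertices $c_{ij}$ for
$i\le j\le n$, and a long directed cycle. Draw arcs from $c_{ij}$ to
$a_i$ and $b_j$. Draw two arcs from each $a_i$ and each $b_j$ to the
cycle, using no vertex of the cycle twice. Draw one arc from each vertex
of the cycle to some $c_{ij}$, so that every $c_{ij}$ is reached. This
digraph is strongly connected and all outdegrees are $2$. In its
underlying graph $H_n$, the value $\delta(V)$ is half the number of arcs
leaving $V$. So $H_n$ is its own unique block, and $H_n\in\bK_0$. In a
copy of $H_n$ in $M$, the points $a_i$ and $b_j$ have a common neighbour
in $M$ exactly when $i\le j$. Thus $T$ is unstable.
\end{exam}

\begin{conc}
For free amalgamation classes with stable theory, DOP is decided by
nowhere density in every finite relational language. Amalgamation alone
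would not suffice: Hrushovski's strongly minimal set \cite{H93} does not
have DOP and is not monadically stable. FCP is decided by local fullness
whenever closed sets determine types. We have no criterion for FCP among
the stable generics in which they do not.
\end{conc}

\begin{thebibliography}{99}

\bibitem{AA} H. Adler and I. Adler. Interpreting nowhere dense graph
classes as a classical notion of model theory. \emph{European J.
Combin.}, 36:322--330, 2014.

\bibitem{Ba} J.T. Baldwin. \emph{Fundamentals of Stability Theory}.
Springer-Verlag, 1988.

\bibitem{BS85} J.T. Baldwin and S. Shelah. Second-order quantifiers and
the complexity of theories. \emph{Notre Dame J. Formal Logic},
26:229--303, 1985.

\bibitem{BS97} J.T. Baldwin and S. Shelah. Randomness and
semigenericity. \emph{Trans. Amer. Math. Soc.}, 349:1359--1376, 1997.

\bibitem{BS98} J.T. Baldwin and S. Shelah. DOP and FCP in generic
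structures. \emph{J. Symbolic Logic}, 63:427--438, 1998.
arXiv:math/9607228.

\bibitem{BShi} J.T. Baldwin and N. Shi. Stable generic structures.
\emph{Ann. Pure Appl. Logic}, 79:1--35, 1996.

\bibitem{BDEP} S. Braunfeld, A. Dawar, I. Eleftheriadis and
A. Papadopoulos. Monadic NIP in monotone classes of relational
structures. In \emph{ICALP 2023}. arXiv:2302.05695.

\bibitem{BL} S. Braunfeld and M.C. Laskowski. Characterizations of
monadic NIP. \emph{Trans. Amer. Math. Soc. Ser. B}, 8:948--970, 2021.
arXiv:2104.12989.

\bibitem{G} D.K. Gunatilleka. The theories of Baldwin--Shi hypergraphs
and their atomic models. arXiv:1803.01831, 2018.

\bibitem{H88} E. Hrushovski. A stable $\aleph_0$-categorical pseudoplane.
Preprint, 1988.

\bibitem{H93} E. Hrushovski. A new strongly minimal set. \emph{Ann. Pure
Appl. Logic}, 62:147--166, 1993.

\bibitem{IK} K. Ikeda and H. Kikyo. An unsaturated generic structure.
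\emph{RIMS K\^oky\^uroku}, 1741, 2011.

\bibitem{IKT} K. Ikeda, H. Kikyo and A. Tsuboi. On generic structures
with a strong amalgamation property. \emph{J. Symbolic Logic},
74:721--733, 2009.

\bibitem{L} M.C. Laskowski. A simpler axiomatization of the
Shelah--Spencer almost sure theories. \emph{Israel J. Math.},
161:157--186, 2007.

\bibitem{PZ} K.-P. Podewski and M. Ziegler. Stable graphs. \emph{Fund.
Math.}, 100:101--107, 1978.

\bibitem{Sh} S. Shelah. \emph{Classification Theory and the Number of
Nonisomorphic Models}. North-Holland, second edition, 1990.

\end{thebibliography}
\end{document}
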